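\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\cc}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wiener criterion by orthogonal projections]{Wiener criterion for $X$-elliptic operators by orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wiener criterion of Tralli and Uguzzoni for $X$-elliptic operators. Each implication follows from one energy computation for the harmonic replacement of a capacitary potential in a ball. The only result on solutions that we quote is the interior Harnack inequality. No Green function, capacitary measure or barrier is used, and the metric spheres need not be connected.
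\end{abstract}

\subjclass[2020]{35J70, 35H20, 31C15, 31E05}
\keywords{Degenerate-elliptic equations, Wiener criterion, harmonic replacement}

\maketitle

\section{Introduction}\label{intro}

Let $X=(X_1,\ldots,X_m)$ be locally Lipschitz vector fields in $\R^N$, $N\ge2$, and let
$$\textstyle\Lop u=\sum_{i,j=1}^N\partial_i(b_{ij}(x)\partial_ju)$$
be $X$-elliptic in a bounded open set $O$. This means that the matrix $b=(b_{ij})$ is symmetric and measurable and that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{xell}
\textstyle\lambda\sum_{j}\langle X_j(x),\xi\rangle^2\le\langle b(x)\xi,\xi\rangle\le\Lambda\sum_{j}\langle X_j(x),\xi\rangle^2,\qquad x\in O,\ \xi\in\R^N.
\end{equation}
The control distance $d$ of $X$ is assumed to be finite and continuous in the Euclidean topology. We write $B_r(x)$ for its open balls and $|E|$ for Lebesgue measure. We also require that each compact set admit constants $A,C_P,R_0$ such that the balls centered in it with $r\le R_0$ satisfy the doubling and Poincar\'e inequalities
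\begin{gather}
0<|B_{2r}|\le A|B_r|,\label{DC}\\
\int_{B_r}|f-f_{B_r}|\le C_P\,r\int_{B_{2r}}|Xf|,\qquad f\in C^1.\label{PI}
\end{gather}
Here $f_{B_r}$ is the mean value of $f$ on $B_r$. This class of operators was introduced by Lanconelli and Kogoj \cite{LK}. The Harnack inequality for it is proved in \cite{LK,GL}.

We fix a domain $D\subseteq O$ on which a Sobolev inequality holds. We shall use only its consequence
\begin{equation}\label{Sob}
\|f\|_2\le C_D\|Xf\|_2,\qquad f\in C_0^1(D).
\end{equation}
Let $\Omega$ be an open set compactly contained in $D$, let $y\in\partial\Omega$, and put $K_\rho=\overline{B_\rho(y)}\sm\Omega$. Tralli and Uguzzoni \cite[Theorem 4.2]{TU} proved that $y$ is regular for the Dirichlet problem exactly when
$$\int_0\cc(K_\rho)\frac{\rho}{|B_\rho(y)|}\,d\rho$$
diverges at $0$, where $\cc$ is the $\Lop$-capacity in $D$. They assumed in addition that small $d$-balls have connected boundaries. The purpose of this note is to give a simpler proof of their theorem, which also dispenses with that assumption (Theorem \ref{thwin}).

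The earlier proofs of Wiener's test \cite{W} for measurable coefficients that we know follow one of two routes. The first \cite{LSW,FJK,GW,TU} represents the capacitary potential as the Green potential of a measure. It needs two-sided bounds for the Green function, which in our setting are the main result of \cite{U}, and a link between regularity and the value of the potential at $y$. For the Laplacian, where the kernel is explicit and classical potential theory is at hand, Kim \cite{Ki} has recently given a very short account of this route. The second route also covers nonlinear equations. It obtains sufficiency from Caccioppoli and weak Harnack inequalities for supersolutions \cite{GZ}, and necessity from the pointwise Wolff potential estimate \cite{KM}. See \cite{TW,KK} for other proofs of that estimate, and \cite{Bj,BM} for the criterion in metric spaces and for Dirichlet forms.

Our proof needs none of these intermediate results. Take balls $B^j$ shrinking geometrically to $y$, and let $H_j$ replace a function, inside $B^j$, by the solution with the same boundary values. The operator $H_j$ preserves order and is an orthogonal projection for the energy. If $u$ is a capacitary potential, then $H_{j+1}u-H_ju$ is a nonnegative solution in the \emph{whole} ball $B^{j+1}$. By the Harnack inequality its size near $y$ is a single number, and we estimate this number by moving the projection across the energy form. A lower bound gives sufficiency. An upper bound, summed over $j$, gives necessity. Since the upper bound involves the capacity in $D$ directly, we need neither a localization lemma nor an estimate of capacities in balls by the capacity in $D$.

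Several ingredients are borrowed. The closest idea is that of Trudinger and Wang \cite{TW}, who derive the Wolff potential estimate from harmonic replacements in annuli and the Harnack inequality. Viewing balayage as an orthogonal projection goes back to Cartan \cite{Ca}, and testing with truncations is standard (see \cite{LSW,KM}). Lemma \ref{pot} is classical; its last part is a measure-free form of \cite[Lemma 4.1(i)]{TU}. In Section \ref{www}, the iteration is that of Wiener and Maz'ya \cite{W,Ma} (see also \cite[Chapter 6]{HKM} and \cite{Ki}), and the final passage to the limit is as in \cite{TU,Ki}. Our contribution is the direct proof of the two one-scale estimates, Propositions \ref{lower} and \ref{upper}.

The plan is the following. Section \ref{sec2} introduces the replacements and the notion of regular point. Section \ref{sec3} contains the two estimates for capacitary potentials. In Section \ref{www} we deduce the criterion and recover the two applications given in \cite{TU}.

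\section{Regularity and harmonic replacements}\label{sec2}

For an open set $U\subseteq D$, let $W^1(U)=\{f\in L^2(U):Xf\in L^2(U)\}$, and let $W_0^1(U)$ be the closure of $C_0^1(U)$ in this space. Extending functions by zero, we regard $W_0^1(U)$ as a closed subspace of $W_0^1(D)$. Inequalities, suprema and infima are understood almost everywhere, and ``near $K$'' means in some open neighborhood of $K$.

We use the usual calculus in these spaces, which rests on the density of smooth functions (see \cite{FSSC,GN}). The operations $\max$ and $\min$ are continuous in $W^1(U)$, and $Xf^+=\chi_{\{f>0\}}Xf$. Elements of $W^1(U)$ with compact support in $U$ lie in $W_0^1(U)$. If $f\in W_0^1(U)$, then $\min\{f^+,t\}\in W_0^1(U)$ for $0\le t\le\infty$; if also $f=0$ near a compact set $K\subset U$, then $f\in W_0^1(U\sm K)$. Finally, $d(\cdot,y)\in W^1(D)$ and its $X$-gradient is bounded.

By \eqref{xell}, the form $\LL(f,g)=\int\langle b\nabla f,\nabla g\rangle$ extends by continuity to these spaces, and $|\LL(f,g)|\le\Lambda\int|Xf||Xg|$. In particular
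\begin{equation}\label{trunc}
\LL(f,g)=\LL(g,g)\le\LL(f,f)\qquad\text{if }g=\min\{f^+,t\},\quad0\le t\le\infty,
\end{equation}
because $|X(f-g)||Xg|=0$. By \eqref{Sob}, $\LL$ makes $W_0^1(D)$ a Hilbert space, whose norm we denote by $\|f\|=\LL(f,f)^{1/2}$.

A function $f\in W^1(U)$ is a \emph{solution} in $U$ if $\LL(f,g)=0$ for all $g\in W_0^1(U)$. We quote the interior Harnack inequality (\cite{LK}, \cite[Theorem 4.1]{GL}) in the following form. \emph{Solutions have continuous representatives, and there are constants $\sigma\ge2$ and $C_H,r_H>0$ such that, for $r\le r_H$,}
\begin{equation}\label{H}
\sup_{B_{r/\sigma}(y)}h\le C_H\inf_{B_{r/\sigma}(y)}h\qquad\text{\emph{for every solution $h\ge0$ in $B_r(y)$.}}
\end{equation}
Point values of solutions always refer to the continuous representative.

\begin{lemma}\label{comp}
Let $U,V\subseteq D$ be open, $g\in W_0^1(U)$ and $h\in W_0^1(V)$. If $f$ is a solution in $U\cap V$ and $f\le\min\{g,h\}$ there, then $f\le0$ in $U\cap V$.
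\end{lemma}

\begin{proof}
Take $g_n\in C_0^1(U)$ and $h_n\in C_0^1(V)$ converging to $g$ and $h$. The functions $(\min\{f,g_n,h_n\})^+$ have compact support in $U\cap V$ and converge to $f^+$. Hence $f^+\in W_0^1(U\cap V)$, and $\|f^+\|^2=\LL(f,f^+)=0$.
\end{proof}

We shall mostly use this with $U=V$ and $g=h$.

The \emph{harmonic replacement} in $U$ is the orthogonal projection $H_U$ of $W_0^1(D)$ onto $W_0^1(U)^\perp$. Thus $H_Uf$ is a solution in $U$ and $f-H_Uf\in W_0^1(U)$, so that $H_Uf=f$ outside $U$. If $V\subseteq U$, then $H_VH_U=H_U$ and $H_V$ maps $W_0^1(U)$ into itself. Moreover, for real $s$ and $t$,
\begin{equation}\label{order}
f\ge s\text{ in }U\ \Rightarrow\ H_Uf\ge s\text{ in }U,\qquad
f\le t\text{ in }U\ \Rightarrow\ H_Uf\le t\text{ in }U.
\end{equation}
The second implication is Lemma \ref{comp} applied to $H_Uf-t\le H_Uf-f$, and the first follows by changing signs.

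Let $\varphi\in C_0^\infty(D)$ and $l>\max_{\partial\Omega}\varphi$. In $\Omega$ we have $H_\Omega\varphi-l\le(H_\Omega\varphi-\varphi)+(\varphi-l)^+$, and the right-hand side, restricted to $\Omega$, lies in $W_0^1(\Omega)$. Lemma \ref{comp}, used for $\pm\varphi$, gives $\sup_\Omega|H_\Omega\varphi|\le\max_{\partial\Omega}|\varphi|$. Therefore $\varphi|_{\partial\Omega}\mapsto(H_\Omega\varphi)|_\Omega$ extends uniquely to a linear contraction $\BB$ from $C(\partial\Omega)$ to the bounded continuous functions on $\Omega$. This is the solution operator of \cite{LSW,TU}, since both are continuous in the supremum norm and they agree on smooth data.

\begin{definition}
The point $y\in\partial\Omega$ is \emph{regular} if $\BB\varphi(x)\to\varphi(y)$ as $\Omega\ni x\to y$, for every $\varphi\in C(\partial\Omega)$.
\end{definition}

By uniform approximation, it suffices to check this for $\varphi\in C_0^\infty(D)$.

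\section{Capacitary potentials and their replacements}\label{sec3}

For a compact subset $K$ of an open set $U\subseteq D$, put
$$\cc(K,U)=\inf\{\|\phi\|^2:\phi\in\Lip_0(U),\ \phi\ge1\text{ at every point of }K\},$$
where $\Lip_0(U)$ denotes the Lipschitz functions with compact support in $U$. The capacity in \cite{TU} is $\cc(K)=\cc(K,D)$; there the infimum is taken over the closure of the same class. Clearly $\cc(K)$ increases with $K$, and $\cc(K)\le\cc(K,U)$.

A \emph{cut-off} for $K$ in $U$ is a function $\psi\in W_0^1(U)$ with $0\le\psi\le1$ and $\psi=1$ near $K$. Two cut-offs differ by an element of $W_0^1(U\sm K)$, so
$$u=H_{U\sm K}\psi$$
does not depend on $\psi$. We call $u$ the \emph{potential} of $K$ in $U$. It belongs to $W_0^1(U)$, is a solution in $U\sm K$, equals $1$ a.e.\ on $K$, and satisfies $0\le u\le1$ by \eqref{order}. It is also a limit of cut-offs $\psi_n\in\Lip_0(U)$. Indeed, take $\psi\in C_0^\infty(U)$, approximate $u-\psi$ by $\phi_n\in C_0^1(U\sm K)$, and let $\psi_n=\min\{(\psi+\phi_n)^+,1\}$.

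\begin{lemma}\label{pot}
Let $u$ be the potential of $K$ in $U$, and let $V\subseteq U$ be open.
\begin{itemize}
\item[(i)] $\LL(u,\psi)=\|u\|^2=\cc(K,U)$ for every cut-off $\psi$.
\item[(ii)] $\LL(u,g)\ge0$ if $g\in W_0^1(U)$ and $g\ge0$ near $K$. Consequently $H_Vu\le u$.
\item[(iii)] $\LL(u,f)\le t\,\cc(K\cap\overline V,U)$ if $t\ge0$, $f\in W_0^1(V)$ and $f\le t$ near $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Orthogonality gives $\LL(u,\psi)=\|u\|^2\le\|\psi\|^2$. By truncation,
\begin{equation}\label{min}
\|u\|\le\|f\|\qquad\text{whenever $f\in W_0^1(U)$ and $f\ge1$ near $K$.}
\end{equation}
Taking $f=s\phi$, with $\phi$ admissible for the capacity and $s\downarrow1$, we get $\|u\|^2\le\cc(K,U)$. The reverse inequality holds because $\psi_n\to u$.

(ii) For $s>0$, \eqref{min} applies to $\psi_n+sg$. Hence $\|u\|\le\|u+sg\|$, and letting $s\downarrow0$ gives $\LL(u,g)\ge0$. For $g=(H_Vu-u)^+\in W_0^1(V)$ we obtain $\|g\|^2=\LL(H_Vu-u,g)=-\LL(u,g)\le0$.

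(iii) Let $u'$ be the potential of $K'=K\cap\overline V$ in $U$, and let $\psi'$ be any cut-off for $K'$. The function $t\psi'-f$ is nonnegative near $K'$ and outside $\overline V$, hence near $K$. By (ii), $\LL(u,f)\le t\LL(u,\psi')$, and letting $\psi'\to u'$ gives $\LL(u,f)\le t\LL(u,u')$. Since $u\le\psi'$ near $K'$, parts (ii) and (i) for $u'$ yield $\LL(u',u)\le\LL(u',\psi')=\cc(K',U)$.
\end{proof}

Fix $r_0>0$ with $6r_0<\min\{R_0,r_H,\dist(y,\partial D)\}$, where $R_0$ refers to the compact set $\overline D$ and $\dist$ to the distance $d$. For $j\ge0$ set
$$r_j=\sigma^{-j}r_0,\qquad B^j=B_{r_j}(y),\qquad K^j=K_{r_j},\qquad H_j=H_{B^j},$$
$$a_j=\frac{r_j^2}{|B^j|},\qquad c_j=\cc(K^j).$$
From now on, $C$ and $\kappa$ denote positive constants independent of the indices and of the functions involved. By \eqref{DC}, $|B^j|$ is comparable to $|B^{j+1}|$, and $a_j$ to $a_{j+1}$. Since $X$ is bounded on $D$, the ball $B^j\subset D$ lies in the Euclidean ball of center $y$ and radius $Cr_j$. Thus the $B^j$ form a basis of neighborhoods of $y$ and, as $N\ge2$,
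\begin{equation}\label{aj}
\inf_ja_j>0.
\end{equation}

\begin{lemma}\label{balls}
There is $\eta_j\in W_0^1(B^j)$ with $0\le\eta_j\le1$, $\eta_j=1$ in $B^{j+1}$ and $\|\eta_j\|^2\le C/a_j$. Moreover,
\begin{equation}\label{fried}
\Big(\frac1{|B^j|}\int_{B^j}|g|\Big)^2\le Ca_j\|g\|^2\qquad\text{for all }g\in W_0^1(B^j).
\end{equation}
\end{lemma}

\begin{proof}
Take $\eta_j=\min\{(3-4d(\cdot,y)/r_j)^+,1\}$. In \eqref{fried} we may assume $g\in C_0^1(B^j)$. Let $B=B_{3r_j}(y)$ and, by the continuity of $d$, choose $z$ with $d(y,z)=2r_j$. Then $g$ vanishes on $B_{r_j}(z)\subset B$, and $|B|\le C|B_{r_j}(z)|$ by \eqref{DC}. Hence $|B||g_B|\le C\int_B|g-g_B|$, and \eqref{PI} gives
\[\int_B|g|\le C\int_B|g-g_B|\le Cr_j\int_{B^j}|Xg|\le Cr_j|B^j|^{1/2}\|g\|.\qedhere\]
\end{proof}

We come to the two estimates on which the criterion rests.

\begin{proposition}\label{lower}
Let $w_j$ be the potential of $K^{j+3}$ in $B^j$, and let $\gamma_j=\cc(K^{j+3},B^j)$. Then
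$$w_j\ge\kappa\,a_j\gamma_j\qquad\text{in }B^{j+2}.$$
\end{proposition}

\begin{proof}
Let $h=H_{j+1}w_j\in W_0^1(B^j)$ and $t=\sup_{B^{j+2}}h$. By \eqref{order} and Lemma \ref{pot}(ii), $0\le h\le w_j$. Since $h\le t$ near $K^{j+3}$, Lemma \ref{pot}(iii) gives
$$\|h\|^2=\LL(w_j,h)\le t\gamma_j.$$
The cut-off $\eta_j$ is constant in $B^{j+1}$, so it is orthogonal to $w_j-h\in W_0^1(B^{j+1})$. Therefore, by Lemma \ref{pot}(i),
$$\gamma_j^2=\LL(w_j,\eta_j)^2=\LL(h,\eta_j)^2\le\|h\|^2\|\eta_j\|^2\le Ct\gamma_j/a_j.$$
Thus $a_j\gamma_j\le Ct$. By \eqref{H}, $t\le C_Hh\le C_Hw_j$ in $B^{j+2}$.
\end{proof}

\begin{proposition}\label{upper}
Let $u$ be the potential of $K^k$ in $D$. Then $(H_0u)(y)\le C\sqrt{c_k}$ and, for every $j\ge0$,
$$(H_{j+1}u)(y)-(H_ju)(y)\le C\,a_j\min\{c_j,c_k\}.$$
\end{proposition}

\begin{proof}
Since $H_0u\ge0$, \eqref{H} and \eqref{Sob} give
$$(H_0u)(y)\le C\|H_0u\|_2\le C\|H_0u\|\le C\|u\|=C\sqrt{c_k}.$$
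Now let $f=H_{j+1}u-H_ju=H_{j+1}(u-H_ju)$. This function lies in $W_0^1(B^j)$ and is a solution in $B^{j+1}$. It is nonnegative by Lemma \ref{pot}(ii) and \eqref{order}. Put $t=\inf_{B^{j+2}}f$ and $g=\min\{f,t\}\in W_0^1(B^j)$. Using in turn \eqref{trunc}, the orthogonality of $H_ju$ to $g$, and the symmetry of $H_{j+1}$, we find
$$\|g\|^2=\LL(f,g)=\LL(H_{j+1}u,g)=\LL(u,H_{j+1}g)\le t\min\{c_j,c_k\}.$$
The last step is Lemma \ref{pot}(iii): indeed $H_{j+1}g\in W_0^1(B^j)$, $H_{j+1}g\le t$ by \eqref{order}, and $K^k\cap\overline{B^j}=K^{\max\{j,k\}}$. On the other hand $g=t$ in $B^{j+2}$, so \eqref{fried} gives $t^2\le Ca_j\|g\|^2$. Hence $t\le Ca_j\min\{c_j,c_k\}$, and $f(y)\le C_Ht$ by \eqref{H}.
\end{proof}

\section{The Wiener integral and regularity}\label{www}

We can now state and prove the criterion, under the sole assumptions \eqref{xell}--\eqref{Sob} on the setting of Section \ref{intro}.

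\begin{theorem}\label{thwin}
Let $\Omega$ be an open set compactly contained in $D$, let $y\in\partial\Omega$, and let $0<\delta<\dist(y,\partial D)$. Then $y$ is regular if and only if
$$\int_0^\delta\cc(K_\rho)\frac{\rho}{|B_\rho(y)|}\,d\rho=+\infty.$$
\end{theorem}

\begin{proof}
The integrand is bounded on compact subintervals of $(0,\dist(y,\partial D))$. By \eqref{DC}, its integral over $[r_{j+1},r_j]$ lies between $C^{-1}a_{j+1}c_{j+1}$ and $Ca_jc_j$. So the integral diverges if and only if $\sum_ja_jc_j=\infty$.

\smallskip
\emph{Sufficiency.} Suppose $\sum_ja_jc_j=\infty$. Since $\gamma_j\ge c_{j+3}$, we also have $\sum_ja_j\gamma_j=\infty$. Let $\varphi\in C_0^\infty(D)$, $v=H_\Omega\varphi$ and $l>\varphi(y)$. Choose $k$ such that $\varphi\le l$ in $B^k$. The numbers
$$M_j=\sup_{\Omega\cap B^j}(v-l)^+$$
are finite and nonincreasing in $j$. For $j\ge k$, the function $f=v-l-M_j(1-w_j)$ is a solution in $\Omega\cap B^j$, and in that set
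$$f\le v-\varphi\in W_0^1(\Omega),\qquad f\le M_jw_j\in W_0^1(B^j).$$
By Lemma \ref{comp}, $f\le0$. Proposition \ref{lower} then gives $M_{j+2}\le e^{-\kappa a_j\gamma_j}M_j$. Multiplying by $M_{j+1}$ and iterating, we obtain for $n\ge k$
$$M_{n+2}^2\le M_{n+1}M_{n+2}\le M_k^2\exp\Big(-\kappa\sum_{j=k}^na_j\gamma_j\Big).$$
Hence $M_n\to0$, that is, $\limsup_{\Omega\ni x\to y}v(x)\le l$. Letting $l\downarrow\varphi(y)$, and arguing in the same way for $-\varphi$, we conclude that $y$ is regular.

\smallskip
\emph{Necessity.} Suppose $y$ is regular. Fix $k$ and let $u$ be the potential of $K^k$ in $D$. Take $\varphi\in C_0^\infty(B^k)$ with $0\le\varphi\le1$ and $\varphi(y)=1$. If $\psi_n\to u$ are cut-offs for $K^k$, then $(\varphi-\psi_n)^+$ has compact support in $B^k\sm K^k\subseteq\Omega$. Thus $(\varphi-u)^+\in W_0^1(\Omega)$. Since $H_\Omega\varphi-u$ is a solution in $\Omega$ and
$$H_\Omega\varphi-u\le(H_\Omega\varphi-\varphi)+(\varphi-u)^+\in W_0^1(\Omega),$$
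Lemma \ref{comp} gives $u\ge H_\Omega\varphi$ in $\Omega$. By regularity, $u\ge\frac12$ in $\Omega\cap B^n$ for some $n>k$. Also $u=1$ a.e.\ on $B^n\sm\Omega\subseteq K^k$. So $(H_nu)(y)\ge\frac12$ by \eqref{order}, and summing the estimates of Proposition \ref{upper} we get
\begin{equation}\label{last}
\frac12\le C\sqrt{c_k}+C\sum_{j=0}^\infty a_j\min\{c_j,c_k\}\qquad\text{for every }k.
\end{equation}
If $\sum_ja_jc_j$ were finite, then $c_k\to0$ by \eqref{aj}, and the right-hand side of \eqref{last} would tend to $0$ by dominated convergence. Hence the series diverges.
\end{proof}

\begin{remark}
In \cite[Theorem 4.2]{TU} the integral is written with upper limit $\dist(y,\partial D)$. What is meant is its divergence at $0$, as the introduction of that paper indicates, and the statement must be read in this way. For the Laplacian in the unit ball $D\subset\R^3$ and $\Omega=\{0<|x|<\frac12\}$, the origin is irregular, yet $\cc(K_\rho)=4\pi\rho/(1-\rho)$ for $\frac12\le\rho<1$, so the integral diverges at $\rho=1$.

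The assumption $N\ge2$ is also implicit in \cite{TU}, where it makes the Green function blow up at its pole. It cannot be dropped: for $d^2/dx^2$ the endpoints of an interval are regular, while the integrand is bounded near $0$.
\end{remark}

We end by recovering \cite[Corollary 4.3 and Proposition 4.4]{TU}, again without any hypothesis on the spheres.

\begin{corollary}
For a given system $X$, all $X$-elliptic operators have the same regular points on $\partial\Omega$. The point $y$ is regular if, for some $\theta>0$ and all small $r$,
$$|B_r(y)\sm\Omega|\ge\theta|B_r(y)|.$$
\end{corollary}

\begin{proof}
By \eqref{xell}, the capacities of two such operators are comparable, so the first claim follows from Theorem \ref{thwin}. For the second, apply \eqref{fried} to $w_j$, which equals $1$ a.e.\ on $K^{j+3}$. This gives $\theta^2\le Ca_j\gamma_j$ for large $j$. Hence $\sum_ja_j\gamma_j=\infty$, which is all that the proof of sufficiency used.
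\end{proof}

\end{document}
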